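\documentclass[pre,aps,notitlepage,floatfix]{revtex4-2}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Smallest sets of statistically interacting particles in Ising chains of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of the spin-1 Ising chain is known to be generated by six or seven species of particles that have fixed energies and obey a generalized Pauli principle, and that of the spin-$\frac32$ chain by 17 species. Here such particles are constructed for every spin $s$, and the smallest possible number of species is determined. With $q=2s+1$, products of binomials give the exact multiplicities on rings of any length, using $q(q^2+5)/6-1$ species for reflection-symmetric nearest-neighbor couplings and $q(2q^2-3q+7)/6-1$ species for arbitrary ones. No nested set of particles that serves all couplings of the respective class is smaller, whatever its pseudo-vacuum. The known spin-1 sets are therefore optimal, whereas 13 species suffice for spin $\frac32$. The construction relies on hybrids that replace a bond. Particles that are only spliced in as closed motifs need factorially many species. The thermodynamic equations are solved for all species in terms of the transfer matrix. For couplings of range $R$, fewer than $q^{3R}/3$ species suffice, and $q^{2R+1}$ are necessary up to a factor polynomial in $R$.
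\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A many-body problem becomes tractable when its states can be labelled by populations of particles with fixed energies. The interaction then moves from the energy into the counting of states. Haldane's generalized Pauli principle \cite{Hald91} describes the simplest such counting, in which the room left for each species depends linearly on all populations. Wu \cite{Wu94} worked out the thermodynamics of any gas of this kind. How useful the description is depends on the number of species it takes.

Ising chains are a natural testing ground. Building on Ref.~\cite{LVP08}, Liu, Lu, M\"uller, and Karbach \cite{LLMK11} generated the spectrum of the spin-1 chain from four pseudo-vacua, with six species in two cases and seven in the other two. They expressed all multiplicities by one product formula and sorted the species into compacts, hosts, tags, and hybrids. They also reported that formula and categories had held in every model they had tried. Later work produced sets for spin $\frac12$ with next-nearest-neighbor coupling \cite{LLMK12} and a set of 17 species for spin $\frac32$ \cite{LVMK12}, and applied nested particles to polymers \cite{SRA15,MOG20}. Each set was found individually. These studies leave open whether the product formula can be achieved for every chain, and with how few species.

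We answer both questions for the periodic chain
\begin{equation}\label{eq:H}
\mathcal H=\sum_{l=1}^N V_{\sigma_l\sigma_{l+1}},\qquad \sigma_l\in\{0,1,\dots,q-1\},\qquad q=2s+1\ge2 .
\end{equation}
The symbols $k=0,\dots,q-1$ stand for the spin values $S_k$ in any order. We distinguish the \emph{general class}, with arbitrary real $V_{ij}$, from the \emph{symmetric class}, with $V_{ij}=V_{ji}$. The model of Refs.~\cite{LLMK11,LVMK12} is the symmetric coupling
\begin{equation}\label{eq:JDh}
V_{ij}=JS_iS_j+\tfrac12D(S_i^2+S_j^2)-\tfrac12h(S_i+S_j).
\end{equation}

The main result concerns nested sets, in which the slots of each species are supplied by the pseudo-vacuum and by earlier species. All four sets of Ref.~\cite{LLMK11} are of this kind. \emph{The smallest number of species in a nested set that generates the spectrum of (\ref{eq:H}) for all couplings of a class is}
\begin{equation}\label{eq:main}
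M_{\rm sym}(q)=\frac{q(q^2+5)}{6}-1,\qquad
M_{\rm gen}(q)=\frac{q(2q^2-3q+7)}{6}-1 .
\end{equation}
For $s=1$ these are the numbers six and seven found in Ref.~\cite{LLMK11}. For $s=\frac32$ the 17 species of Ref.~\cite{LVMK12} are reduced to $M_{\rm sym}(4)=13$.

Several ingredients come from other fields. Inserting letters in increasing order is a standard way of counting words \cite{DR69}. A two-shell version, with a number of species that grows with $N$, appears in Ref.~\cite{LVP08}. The algebraic counterpart is state elimination, known from automata and Markov chains \cite{MY60,Meye89}. Our lower bound adapts the parse-tree arguments for monotone circuits \cite{Schn76,JS82}, which give a cubic bound for all-pairs shortest paths \cite{Jukn15}. Sequences with prescribed bond numbers are counted by Whittle's formula \cite{Whit55}. That formula has only $O(q^2)$ variables, but it contains a determinant and does not have the product form sought here.

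Section~\ref{sec:combi} defines nested sets and constructs sets of size (\ref{eq:main}). Their thermodynamics is solved in Sec.~\ref{sec:stamec}. Section~\ref{sec:min} proves that they are the smallest, and Sec.~\ref{sec:concl} discusses the consequences for the taxonomy.

\section{Combinatorial analysis}\label{sec:combi}

For a pseudo-vacuum of period $p$ with energy $e_{pv}$ per site, the multiplicity and energy expressions of Ref.~\cite{LLMK11} read
\begin{subequations}\label{eq:templ}
\begin{align}
W&=\frac{pN}{N-\sum_m\alpha_mN_m}\prod_{m=1}^M\binom{d_m+N_m-1}{N_m},\qquad
d_m=A_m-\sum_{m'=1}^Mg_{mm'}(N_{m'}-\delta_{mm'}),\label{eq:templa}\\
E&=Ne_{pv}+\sum_{m=1}^MN_m\epsilon_m .\label{eq:templb}
\end{align}
\end{subequations}
Here $N_m$ is the population of species $m$, and $\epsilon_m$, $A_m$, $\alpha_m$ are its energy, capacity constant, and size constant. The $g_{mm'}$ are the statistical interaction coefficients. A binomial with lower entry zero equals one.

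\subsection{Nested sets}\label{sec:nested}

We trade $N$ for the variable $N_0=(N-\sum_m\alpha_mN_m)/p$ and call $\nu=(N_0,N_1,\dots,N_M)$ the \emph{content}. Suppose that the species can be numbered so that (\ref{eq:templa}) becomes
\begin{equation}\label{eq:W}
W(\nu)=\frac{N}{N_0}\prod_{m\ \rm bounded}\binom{L_m}{N_m}\prod_{m\ \rm unbounded}\binom{L_m+N_m-1}{N_m},\qquad
L_m=\kappa_mN_0+\sum_{0<m'<m}c_{mm'}N_{m'},
\end{equation}
with integers $\kappa_m$ and $c_{mm'}$. Species $m$ has $L_m$ slots. A \emph{bounded} species puts at most one particle into a slot, an \emph{unbounded} species any number. Let $\eta_m=1$ in the first case and $\eta_m=0$ in the second, and let $c_{mm'}=0$ for $m'\geq m$. Then $d_m=L_m-\eta_m(N_m-1)$, so any expression (\ref{eq:W}) has the form (\ref{eq:templa}) with
\begin{equation}\label{eq:Ag}
A_m=\frac{\kappa_m(N-\alpha_m)}{p},\qquad
g_{mm'}=\frac{\kappa_m\alpha_{m'}}{p}-c_{mm'}+\eta_m\delta_{mm'} .
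\end{equation}

A content, or an initial segment of one, is \emph{admissible} if its entries are nonnegative integers and $N_m\le L_m$ for all bounded species in it. The set is \emph{nested} for a class of couplings if the following conditions hold.

(a) Slot numbers are never negative: $L_m\ge0$ whenever $(N_0,\dots,N_{m-1})$ is admissible.

(b) Every product state is assigned an admissible content, independent of $V$. For every $V$ in the class, its energy is given by (\ref{eq:templb}) with suitable $e_{pv}$ and $\epsilon_m$.

(c) Every admissible content with $N_0\ge1$ has $N\geq1$ and belongs to exactly $W(\nu)$ product states. Every species is present in at least one such state.

The sets of Ref.~\cite{LLMK11} are nested. We use the species labels of that paper. In the singlet set the order is $1,2,3,4,7,5,6$, the four hosts are bounded, and
\begin{align*}
&L_1=N_0,\qquad L_{m+1}=L_m-N_m\quad(m=1,2,3),\\
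&L_7=N_1+N_2+N_3+N_4,\qquad L_5=N_1+N_3+N_4+N_7,\qquad L_6=N_2+N_3+N_4+N_7 .
\end{align*}
In the N\'eel set the order is $6,4,5,1,2,3$, only species 6 is bounded, and
\[
L_6=2N_0,\qquad L_4=L_5=N_0,\qquad L_1=N_0+N_4,\qquad L_2=N_0+N_5,\qquad L_3=N_4+N_5+N_6 .
\]
Equations (\ref{eq:Ag}) then reproduce the published tables. The singlet set serves the general class. The N\'eel set identifies mirror images and serves the symmetric class. The other two sets follow by relabelling the spin values.

\subsection{Uniform pseudo-vacuum}\label{sec:uniform}

We begin with the general class and the pseudo-vacuum $|00\cdots0\rangle$. Given a product state $\sigma$, let $\sigma^{(k)}$ be the shorter ring that remains when all sites with symbols larger than $k$ are deleted. Then $\sigma^{(q-1)}=\sigma$, and $\sigma^{(0)}$ consists of the zeros of $\sigma$. Their number is $N_0$.

At each level $k=1,\dots,q-1$ we introduce $k^2+1$ species:
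\begin{itemize}
\item For $i,j<k$, a particle $[ikj]$ is a maximal run of symbols $k$ in $\sigma^{(k)}$ with left neighbor $i$ and right neighbor $j$.
\item A particle $[kk]$ is a bond $kk$ in $\sigma^{(k)}$.
\end{itemize}
The species are ordered by level, with $[kk]$ last in its level. Their number is $\sum_{k=1}^{q-1}(k^2+1)=M_{\rm gen}(q)$.

Placing a particle $[ikj]$ puts one site $k$ into a bond $ij$. Placing a particle $[kk]$ lengthens a run by one site. Hence $\alpha_m=1$ for all species, $e_{pv}=V_{00}$, and
\begin{equation}\label{eq:eps}
\epsilon_{ikj}=V_{ik}+V_{kj}-V_{ij}-V_{00},\qquad \epsilon_{kk}=V_{kk}-V_{00}.
\end{equation}
The numbers $B^{(k)}_{ij}$ of bonds $ij$ in $\sigma^{(k)}$ start from $B^{(0)}_{00}=N_0$ and satisfy, for $i,j<k$,
\begin{equation}\label{eq:B}
B^{(k)}_{ij}=B^{(k-1)}_{ij}-N_{ikj},\qquad
B^{(k)}_{ik}=\sum_{j<k}N_{ikj},\qquad
B^{(k)}_{kj}=\sum_{i<k}N_{ikj},\qquad
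B^{(k)}_{kk}=N_{kk}.
\end{equation}
They are integer linear forms in the content. The species $[ikj]$ are bounded and the species $[kk]$ are unbounded, with
\begin{equation}\label{eq:L}
L_{ikj}=B^{(k-1)}_{ij},\qquad L_{kk}=\sum_{i,j<k}N_{ikj}.
\end{equation}
By induction on $k$, all $B^{(k)}_{ij}$ are nonnegative on admissible contents. This is condition (a).

To count the states with $N_0\ge1$, mark one zero and read the ring as a word that starts at the mark. The bonds are now distinguishable. The word $\sigma^{(k)}$ is obtained from $\sigma^{(k-1)}$ by two successive choices. First, for each pair $i,j<k$, we select $N_{ikj}$ of the $L_{ikj}$ bonds $ij$ and put a site $k$ into each. Then we distribute $N_{kk}$ further sites over the $L_{kk}$ runs just created. The numbers of options are the binomials in (\ref{eq:W}), and they depend on earlier choices only through the content. Deleting the symbols $k$ recovers $\sigma^{(k-1)}$ and both choices, so every word arises exactly once.

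Each word can be laid on the ring in $N$ positions, and each product state can be marked in $N_0$ ways. This proves (\ref{eq:W}). Species $[ikj]$ occurs in the ring $0ikj$ and species $[kk]$ in the ring $0kk$, which completes condition (c).

It remains to treat the states whose smallest symbol is some $k_0>0$. For them $\sigma^{(k_0)}$ is a ring of $N_{k_0k_0}$ equal symbols, and all earlier entries of the content vanish. The content is admissible, and Eqs.~(\ref{eq:templb}) and (\ref{eq:B}) still hold. This completes condition (b). Marking a site $k_0$ shows that the multiplicity of these states is $N/N_{k_0k_0}$ times the binomials of the levels $k>k_0$. All $q^N$ states are thus counted exactly.

In the symmetric class we ignore the orientation of bonds and treat $[ikj]$ and $[jki]$ as one species. Its slots are all bonds between $i$ and $j$ in $\sigma^{(k-1)}$. Each slot accepts the new site in exactly one way, at an energy (\ref{eq:eps}) that does not depend on the orientation. The particle removes one bond $\{i,j\}$ and creates the bonds $\{i,k\}$ and $\{k,j\}$. Unoriented bond numbers therefore remain linear in the content, and the counting argument applies unchanged. The number of species is $\sum_{k=1}^{q-1}[k(k+1)/2+1]=M_{\rm sym}(q)$. Table~\ref{tab:13} lists the result for $s=\frac32$.

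\begin{table}[t]
\caption{The 13 species for $s=\frac32$ and coupling (\ref{eq:JDh}), with $(S_0,S_1,S_2,S_3)=(\frac32,-\frac32,\frac12,-\frac12)$. Species 2, 6, and 13 are unbounded. All $\alpha_m$ equal one, and $A_m$, $g_{mm'}$ follow from (\ref{eq:Ag}) with $p=1$.}\label{tab:13}
\begin{center}
\begin{tabular}{ccc|ll}
$m$ & motif & category & slots $L_m$ & energy $\epsilon_m$\\ \hline
1 & 010 & host & $N_0$ & $-9J+3h$\\
2 & 11 & hybrid & $N_1$ & $3h$\\
3 & 020 & host & $N_0-N_1$ & $-3J-2D+h$\\
4 & 021, 120 & hybrid & $2N_1$ & $-2D+h$\\
5 & 121 & hybrid & $N_2$ & $-6J-2D+h$\\
6 & 22 & hybrid & $N_3+N_4+N_5$ & $-2J-2D+h$\\
7 & 030 & host & $N_0-N_1-N_3$ & $-6J-2D+2h$\\
8 & 031, 130 & hybrid & $2N_1-N_4$ & $-2D+2h$\\
9 & 131 & hybrid & $N_2-N_5$ & $-3J-2D+2h$\\
10 & 032, 230 & hybrid & $2N_3+N_4$ & $-4J-2D+2h$\\
11 & 132, 231 & hybrid & $N_4+2N_5$ & $-J-2D+2h$\\
12 & 232 & hybrid & $N_6$ & $-3J-2D+2h$\\
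13 & 33 & tag & $N_7+\dots+N_{12}$ & $-2J-2D+2h$
\end{tabular}
\end{center}
\end{table}

\subsection{Periodic pseudo-vacuum}\label{sec:periodic}

A \emph{simple cycle} is a cyclic sequence of distinct symbols. The bonds of any ring split into simple cycles, so the lowest energy per site is attained by repeating one of them. In the symmetric class it is attained with period $p\le2$, by alternating the symbols $i,j$ that minimize $V_{ij}$. We now configure any simple cycle as the pseudo-vacuum, with $p\leq2$ in the symmetric class.

Label the symbols so that the cycle is $0,1,\dots,p-1$. In the corresponding periodic state, the $p-1$ bounded species $[k-1,k,0]$ with $1\le k<p$ fill all their slots, and no other particles are present. We replace each of these species by its vacancies, that is, $N_m$ by $L_m-N_m$.

This change of variables is triangular with diagonal entries $\pm1$. It preserves admissibility, the binomials, and the form of the $L_m$. Each new species occurs in a state, namely in the ring $0,1,\dots,k-1$.

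The periodic state now has content $(N_0,0,\dots,0)$ and length $pN_0$. Since $N$ and $E$ are linear in the content, we obtain $N=pN_0+\sum_m\alpha_mN_m$ and (\ref{eq:templb}) with new $\alpha_m$ and $\epsilon_m$. The size constants of vacancies may be negative. The prefactor $N/N_0$ is the one in (\ref{eq:templa}), and the number of species is unchanged. Replacing species 1 of Table~\ref{tab:13} by its vacancies, for example, gives 13 species for the N\'eel pseudo-vacuum of Ref.~\cite{LVMK12}.

\subsection{Couplings of longer range}\label{sec:range}

Let $V$ be an arbitrary function of $R+1$ consecutive spins. We take the $Q=q^R$ blocks of $R$ consecutive spins as symbols. A bond between two blocks is allowed if the second can follow the first after a shift by one site. Product states are then the rings of blocks that use only allowed bonds, and the energy is linear in the bond numbers.

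For $i,j\le k$, call the pair $(i,j)$ \emph{$k$-allowed} if a nonempty path of allowed bonds leads from $i$ to $j$ with all intermediate symbols larger than $k$. A ring of blocks is a product state exactly if, for every $k$, the numbers $B^{(k)}_{ij}$ vanish for all pairs that are not $k$-allowed. By (\ref{eq:B}) and induction on $k$, this is equivalent to three rules:
\begin{itemize}
\item $N_{kk}=0$ unless $(k,k)$ is $k$-allowed;
\item $N_{ikj}=0$ unless $(i,k)$ and $(k,j)$ are both $k$-allowed;
\item $N_{ikj}=L_{ikj}$ if $(i,j)$ is $(k-1)$-allowed but not $k$-allowed.
\end{itemize}
The last two rules do not conflict, because in the last case a connecting path must visit $k$.

Each rule fixes one population as an integer linear form in earlier ones and turns its binomial into one. We delete the species so fixed. Every remaining species occurs in a state that contains the block 0, since any block can be reached from any other. The result is a nested set with
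\begin{equation}\label{eq:upR}
M\le M_{\rm gen}(Q)<q^{3R}/3 .
\end{equation}
Any simple cycle of blocks can be made the pseudo-vacuum as in Sec.~\ref{sec:periodic}, by exchanging particles and vacancies for those species $[k-1,k,0]$ that remain. In particular, a ground state can be chosen.

\subsection{Species and categories}\label{sec:cat}

(i) The product formula (\ref{eq:templ}), including its prefactor, can be achieved for every spin and every finite range.

(ii) Condition (a) implies $\kappa_m\ge0$. By (\ref{eq:Ag}), a capacity constant is therefore either extensive or exactly zero. Reference~\cite{LLMK11} observed this division, with compacts and hosts on one side and tags and hybrids on the other.

(iii) In Sec.~\ref{sec:uniform} the $q-1$ species $[0k0]$ are hosts, with $A_m=N-1$. The species $[kk]$ of the top level is a tag. All other species have $A_m=0$ and create slots, so they are hybrids. The $g_{mm'}$ are integers of modulus at most two for every $s$.

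(iv) The hybrids of Ref.~\cite{LLMK11} are closed motifs that are spliced into a host. A hybrid $[ikj]$ instead removes the bond $ij$ in which it is placed, so each slot takes only one. Hybrids limited to one per slot also appear in later applications \cite{MOG20}.

\section{Statistical mechanical analysis}\label{sec:stamec}

Let $\beta=1/k_BT$ and $y_m=(1+w_m)/w_m$. For a macroscopic system, Wu's equations \cite{Wu94} are
\begin{equation}\label{eq:wu}
Z=\prod_my_m^{A_m},\qquad
\beta\epsilon_m=\ln(1+w_m)-\sum_{m'}g_{m'm}\ln y_{m'},\qquad
w_m\langle N_m\rangle+\sum_{m'}g_{mm'}\langle N_{m'}\rangle=A_m,
\end{equation}
where terms of order one in $A_m$ are dropped. We show that they have exactly one positive solution for the particles of Sec.~\ref{sec:uniform}, and we give it explicitly.

\subsection{Partition function}

Only the hosts have capacity, so $Z=\Lambda^N$ with $\Lambda=\prod_ky_{0k0}$. With (\ref{eq:Ag}), (\ref{eq:B}), and (\ref{eq:L}), the equations for the $w_m$ become
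\begin{equation}\label{eq:wu2}
\frac1{1+w_{kk}}=\frac{e^{-\beta\epsilon_{kk}}}{\Lambda}\prod_{l>k}y_{klk},\qquad
\frac1{w_{ikj}}=\frac{e^{-\beta\epsilon_{ikj}}}{\Lambda}\,y_{kk}\prod_{l>k}\frac{y_{ilk}\,y_{klj}}{y_{ilj}} .
\end{equation}
The same equations hold in the symmetric class, with $w_{ikj}=w_{jki}$. Define
\[
\mu=\Lambda e^{-\beta V_{00}},\qquad t_{ij}=e^{-\beta V_{ij}}/\mu,\qquad
t^{(k)}_{ij}=t_{ij}\prod_{l>k}y_{ilj}\quad(i,j\le k).
\]
By (\ref{eq:eps}), Eqs.~(\ref{eq:wu2}) are equivalent to
\begin{equation}\label{eq:w}
w_{kk}=\frac{1-t^{(k)}_{kk}}{t^{(k)}_{kk}},\qquad
w_{ikj}=\frac{t^{(k)}_{ij}\,\bigl(1-t^{(k)}_{kk}\bigr)}{t^{(k)}_{ik}\,t^{(k)}_{kj}} .
\end{equation}
Since $t^{(k-1)}_{ij}=y_{ikj}t^{(k)}_{ij}$, the matrices $t^{(k)}$ obey the elimination recursion \cite{Meye89}
\begin{equation}\label{eq:elim}
t^{(q-1)}=t,\qquad
t^{(k-1)}_{ij}=t^{(k)}_{ij}+\frac{t^{(k)}_{ik}\,t^{(k)}_{kj}}{1-t^{(k)}_{kk}} .
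\end{equation}
Positivity of the $w_m$ means $t^{(k)}_{kk}<1$ for all $k\ge1$, and the definition of $\Lambda$ means $t^{(0)}_{00}=1$. Conversely, any $\mu>0$ for which (\ref{eq:elim}) meets these conditions gives a positive solution through (\ref{eq:w}).

Suppose that the positive matrix $t^{(k)}$, $k\geq1$, has a positive eigenvector $v$ with eigenvalue one. Then $t^{(k)}_{kk}<1$ and
\begin{equation}\label{eq:v}
\bigl(1-t^{(k)}_{kk}\bigr)v_k=\sum_{j<k}t^{(k)}_{kj}v_j .
\end{equation}
Eliminating $v_k$ shows that $(v_0,\dots,v_{k-1})$ is such an eigenvector of $t^{(k-1)}$. Conversely, if $t^{(k)}_{kk}<1$, Eq.~(\ref{eq:v}) extends such an eigenvector of $t^{(k-1)}$ to one of $t^{(k)}$.

The conditions therefore hold exactly if $t$ has a positive eigenvector with eigenvalue one. By the Perron--Frobenius theorem this happens only for $\mu=\lambda$, the largest eigenvalue of the transfer matrix $(e^{-\beta V_{ij}})$. The positive solution is unique, and
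\begin{equation}
Z=\bigl(\lambda e^{\beta V_{00}}\bigr)^N .
\end{equation}
This is the transfer-matrix result with energies measured from the pseudo-vacuum.

\subsection{Population densities}

Let $u$ and $v$ be the positive left and right eigenvectors of $t$, normalized by $\sum_iu_iv_i=1$. In the general class the densities are
\begin{equation}\label{eq:dens}
\frac{\langle N_{kk}\rangle}{N}=u_kt^{(k)}_{kk}v_k,\qquad
\frac{\langle N_{ikj}\rangle}{N}=\frac{u_i\,t^{(k)}_{ik}\,t^{(k)}_{kj}\,v_j}{1-t^{(k)}_{kk}},\qquad
\frac{\langle N_0\rangle}{N}=u_0v_0 .
\end{equation}
In the symmetric class the densities of two merged motifs add.

To verify (\ref{eq:dens}), use (\ref{eq:elim}), (\ref{eq:v}), and the analog of (\ref{eq:v}) for $u$. They show that $\langle B^{(k)}_{ij}\rangle=Nu_it^{(k)}_{ij}v_j$ satisfies (\ref{eq:B}), with $N$ bonds in total at the top level. Equations (\ref{eq:w}) then give $w_m\langle N_m\rangle=\langle L_m\rangle-\eta_m\langle N_m\rangle$, which is the last equation in (\ref{eq:wu}).

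At infinite temperature $t^{(k)}_{ij}=1/(k+1)$. Every species of level $k$ then has $w_m=k$, and $\Lambda=\prod_{k=1}^{q-1}(k+1)/k=q$, as required.

\section{Minimum number of species}\label{sec:min}

We now take an arbitrary nested set, with any pseudo-vacuum and any motifs, and use only conditions (a)--(c). The plan is to show that the contents of certain product states are linearly independent.

Let $n=(n_e)$ be the vector of bond numbers. The bond types $e$ are ordered pairs in the general class and unordered pairs in the symmetric class. Choosing for $V$ the indicator of $e$ in condition (b) shows that each $n_e$ is a linear form in the content.

The \emph{boundary} of a bond $ij$ is $\partial(ij)=\mathbf e_j-\mathbf e_i$, where the $\mathbf e_i$ are unit vectors labelled by symbols. It is taken in $\mathbb Z^q$ for the general class and modulo 2 for the symmetric class, and is extended additively. A bond vector is \emph{closed} if its boundary vanishes. The bond vector of any ring is closed.

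\subsection{Contents as forests}\label{sec:forest}

\emph{Step 1. For every admissible $\nu$, the vector $n(\nu)$ is closed and has nonnegative integer entries.}

Sums of admissible contents are admissible. By (c), each species $m$ occurs in a content with $N_0\geq1$ and $W>0$, and there $L_m\ge1$. Adding these contents and $(1,0,\dots,0)$ gives an admissible $\nu^*$ with $N_0\ge1$ and, by (a), all $L_m\ge1$.

For every integer $a\ge0$, the content $\nu^*+a\nu$ has the same properties. Hence it has $W>0$ and belongs to a product state. Comparing $a=0$ and $a=1$ shows that $n(\nu)$ is integral and closed. Letting $a\to\infty$ shows that it is nonnegative.

\medskip
We next introduce \emph{types} $\rho$, each with a linear form $X_\rho$. There is a particle type $m$ with $X_m=N_m$ for every $m=0,\dots,M$. There is a vacancy type $\bar m$ with $X_{\bar m}=L_m-N_m$ for every bounded $m$. Both types have \emph{index} $m$, written $|\rho|=m$. We count $m=0$ as unbounded.

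\medskip
\emph{Step 2. Let $f$ be a linear form in $N_0,\dots,N_k$ with nonnegative integer values on admissible contents. Then $f$ is a combination of the $X_\rho$ with $|\rho|\le k$, with nonnegative integer coefficients.}

We use induction on $k$. By (a), any admissible initial segment can be completed with zeros. Let $c$ be the coefficient of $N_k$ in $f$. The first $k$ entries of $\nu^*$ can be followed by $N_k=0$ or by $N_k=1$, so $c$ is an integer.

If $c\ge0$, then $f-cX_k$ is the value of $f$ at $N_k=0$. If $c<0$, species $k$ must be bounded, since otherwise a large $N_k$ would make $f$ negative. In that case $f-|c|X_{\bar k}$ is the value of $f$ at $N_k=L_k$. Either remainder satisfies the hypothesis and involves only $N_0,\dots,N_{k-1}$. This proves the claim.

Applied to slot numbers and bond numbers, Step 2 gives
\begin{equation}\label{eq:normal}
L_m=\sum_{|\rho|<m}a_{m\rho}X_\rho,\qquad n=\sum_\rho b_\rho X_\rho,
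\end{equation}
with nonnegative integers $a_{m\rho}$ and nonnegative integer vectors $b_\rho$. We fix one such representation.

\medskip
\emph{Step 3. Admissible contents are exactly the contents of the following forests.}

A node of type $\rho$ carries the bonds $b_\rho$ and has $a_{m\rho}$ slots of kind $m$ for every bounded $m$. Each slot of kind $m$ holds one child, of type $m$ or $\bar m$. The roots are the nodes of unbounded particle types. The index increases strictly from parent to child.

Given an admissible $\nu$, take $N_m$ roots for each unbounded $m$ and treat the bounded species in increasing order. By (\ref{eq:normal}), the nodes of lower index offer exactly $L_m$ slots of kind $m$. We fill them with $N_m$ particles and $L_m-N_m$ vacancies.

Conversely, given a finite forest, let $N_m$ count its nodes of type $m$. The same induction shows that this content is admissible and that the forest has $X_\rho(\nu)$ nodes of each type $\rho$. In both directions the forest carries the bonds $n(\nu)$.

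\medskip
The \emph{yield} of a node is the sum of the bonds carried by it and its descendants. The \emph{parts} of a node are the single bonds that it carries and the yields of its children.

\medskip
\emph{Step 4. The yield of every root is closed. The boundaries of the parts of a node depend only on its type.}

A single tree is a forest, so the first statement follows from Steps 1 and 3. Now take two subtrees that occupy slots of the same kind, possibly in different forests. Replacing one by a copy of the other produces another forest. The total yield is closed before and after, so the two subtrees have yields with equal boundaries. The carried bonds and the kinds of the slots are fixed by the type, which proves the second statement.

\subsection{Triangles}\label{sec:tri}

Consider the simple cycles of length one, two, and three, with mirror images identified in the symmetric class. We call those of length three \emph{triangles}. The number of these cycles is
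\begin{equation}\label{eq:count}
q+\binom q2+\binom q3=M_{\rm sym}(q)+1
\qquad\text{or}\qquad
q+\binom q2+2\binom q3=M_{\rm gen}(q)+1 .
\end{equation}
Fix any odd integer $r\geq1$. For each such cycle $C$, let $\nu_C$ be the content of the ring that repeats $C$ exactly $r$ times, and let $F_C$ be a forest for $\nu_C$. We show that the $\nu_C$ are linearly independent. They lie in a space of dimension $M+1$, so this proves the lower bound in (\ref{eq:main}). Since $r$ may be large, the bound is not an effect of short rings.

The \emph{support} of a bond vector is the set of bond types that occur in it. In the symmetric class we include only those that occur an odd number of times. A node is \emph{mixed} if the support of its yield has at least two elements. It is \emph{critical} if it is mixed and has no mixed descendant.

Let $\Delta$ be a triangle. Since $r$ is odd, the total yield of $F_\Delta$ has nonempty support, and so does the yield of some root. That yield is closed and uses only bonds of $\Delta$. Its support therefore contains all three bonds, and $F_\Delta$ has critical nodes. Choose one of largest index and call its type $\rho(\Delta)$.

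The parts of this node have supports with at most one element, and together these supports cover the support of its yield. Two of the parts thus have supports $\{e\}$ and $\{f\}$ with $e\ne f$. Their boundaries are positive multiples of $\partial e$ and $\partial f$ in the general class, and equal to $\partial e$ and $\partial f$ in the symmetric class. Together they involve all three symbols of $\Delta$.

Suppose that a node of type $\rho(\Delta)$ also occurs in $F_C$ with $C\ne\Delta$. By Step 4 it has parts with the same two boundaries. All boundaries in $F_C$ involve only symbols of $C$, so $C$ is a triangle on the same symbols as $\Delta$. In the symmetric class this is impossible.

In the general class $C$ must be the reversed triangle. No bond of $C$ has a boundary that is a positive multiple of $\partial e$. The part with such a boundary must then contain at least two bond types, so it is the yield of a mixed child. The subtree of this child contains a critical node, whose index exceeds $|\rho(\Delta)|$. In both classes we conclude that
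\begin{equation}\label{eq:triangular}
X_{\rho(\Delta)}(\nu_\Delta)>0,\qquad
X_{\rho(\Delta)}(\nu_C)=0\quad\text{for $C\ne\Delta$, unless $C$ is a triangle with $|\rho(C)|>|\rho(\Delta)|$.}
\end{equation}

Now let $\sum_C\gamma_C\nu_C=0$. If some triangle has $\gamma_\Delta\ne0$, choose one with the largest $|\rho(\Delta)|$ and apply the linear form $X_{\rho(\Delta)}$ to the sum. By (\ref{eq:triangular}) only one term survives, and it is nonzero. Hence all triangles have coefficient zero.

The cycles of length one and two use pairwise disjoint sets of bond types. Applying the forms $n_e$ shows that their coefficients vanish as well. The $\nu_C$ are independent, and together with Sec.~\ref{sec:combi} this establishes (\ref{eq:main}).

\subsection{Couplings of longer range}\label{sec:lowR}

Consider a nested set for all couplings of range $R$. Steps 1--4 hold unchanged, with blocks as symbols and boundaries in $\mathbb Z^Q$. Put $\ell=2R+1$ and assume $q^R\ge\ell(\ell-1)$. We show that
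\begin{equation}\label{eq:lowR}
2M+1\ge\frac{6\,q^{2R+1}}{(2R+1)^6}.
\end{equation}

We first count the rings of $\ell$ spins whose $\ell$ blocks are distinct. Equality of two given blocks at distance $d$ imposes $R$ conditions $\sigma_l=\sigma_{l+d}$, with $l$ running over $R$ consecutive sites. These conditions can be dependent only if those sites contain a whole orbit of $l\mapsto l+d$ modulo $\ell$. Because $\ell$ is odd, an orbit has spacing at most $\ell/3$ and meets the other $R+1$ sites. The conditions are thus independent and leave $q^{R+1}$ rings. The number of simple cycles of $\ell$ blocks is therefore at least
\[
\frac1\ell\Bigl[q^\ell-\binom\ell2q^{R+1}\Bigr]\ge\frac{q^\ell}{2\ell}.
\]

Take a forest for one such cycle. A simple cycle has no proper nonempty closed subset of bonds, so a single tree carries all $\ell$ bonds. Choose a node whose yield has more than $R$ bonds while the yield of each child has at most $R$. The parts of this node and the remainder of the cycle divide the bonds into classes of size at most $R$.

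Let $U$ be the set of blocks at which the class changes along the cycle. These are exactly the blocks that appear in the boundaries of the parts. By Step 4, $U$ depends only on the type of the node, and $|U|\le\ell$.

Successive blocks of $U$ are at most $R$ steps apart. Discard blocks as long as this property persists. Any two adjacent gaps then add up to at least $R+1$, so at most three blocks remain. Since $2R<\ell$, exactly three remain, and they cover all $\ell$ spins.

The cycle is determined by these three blocks, their cyclic order, and two gaps. One type can therefore be chosen by at most $2\binom\ell3R^2\le\ell^5/12$ cycles. There are at most $2M+1$ types, which gives (\ref{eq:lowR}).

\subsection{Closed motifs}\label{sec:closed}

The singlet and ferromagnetic sets of Ref.~\cite{LLMK11} have an additional property. The pseudo-vacuum is uniform, each species has a fixed closed bond vector, and the bonds of any state are divided among its particles and the vacuum bonds.

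In any set with this property, a ring that runs once through a simple cycle must consist of a single particle or a single vacuum bond. The reason is again that its bonds cannot be divided into smaller closed sets. Every simple cycle other than the vacuum bond then needs a species of its own. In the general class this gives
\begin{equation}\label{eq:fact}
M\ge\sum_{k=1}^q\binom qk(k-1)!-1\ge(2s)! .
\end{equation}
In the symmetric class the terms with $k\ge3$ are halved, and $M\geq(2s)!/2$. Table~\ref{tab:M} compares these bounds with (\ref{eq:main}).

\begin{table}[t]
\caption{Minimum number of species in a nested set, Eq.~(\ref{eq:main}), and lower bounds for sets with closed motifs on a uniform pseudo-vacuum, Sec.~\ref{sec:closed}.}\label{tab:M}
\begin{center}
\begin{tabular}{l|rrrrrrr}
$s$ & $\frac12$ & $1$ & $\frac32$ & $2$ & $\frac52$ & $3$ & $\frac72$\\ \hline
symmetric class, minimum & 2 & 6 & 13 & 24 & 40 & 62 & 91\\
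symmetric class, closed motifs & 2 & 6 & 16 & 51 & 217 & 1199 & 8053\\
general class, minimum & 2 & 7 & 17 & 34 & 60 & 97 & 147\\
general class, closed motifs & 2 & 7 & 23 & 88 & 414 & 2371 & 16071
\end{tabular}
\end{center}
\end{table}

\section{Structure and function}\label{sec:concl}

The energy of a nearest-neighbor chain depends on $O(q^2)$ bond numbers, yet exact counting by nested particles takes of order $q^3$ species. The excess comes from the triangles. Every triangle of symbols adds an independent direction to the space of contents, even where its bond numbers are combinations of those of other cycles. The minimum is one species for every simple cycle of length at most three, less one for the pseudo-vacuum.

This explains the two numbers found in Ref.~\cite{LLMK11}. Three spin values form one triangle with two orientations. A set that distinguishes the orientations needs seven species, and a set that identifies them needs six. The difference is not forced by the pseudo-vacuum: Secs.~\ref{sec:uniform} and \ref{sec:periodic} give six species from the singlet state and seven from the N\'eel state.

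For $s\le1$ no simple cycle is longer than three, and closed motifs are optimal. From $s=\frac32$ on, each longer cycle would need its own closed motif. Hybrids that replace a bond assemble all these cycles from motifs of three sites, and so reduce the growth from factorial to cubic. No further category of particles is needed.

The lower bounds have a definite scope. They concern nested sets whose content determines the energy for every coupling in a class. They do not exclude a smaller set tailored to the three parameters in (\ref{eq:JDh}), or one whose species cannot be ordered as in (\ref{eq:W}). For $R>1$ the exponents $2R+1$ in (\ref{eq:lowR}) and $3R$ in (\ref{eq:upR}) do not match, and the exact minimum remains open.

\begin{thebibliography}{99}
\bibitem{Hald91} F. D. M. Haldane, Phys. Rev. Lett. \textbf{67}, 937 (1991).
\bibitem{Wu94} Y.-S. Wu, Phys. Rev. Lett. \textbf{73}, 922 (1994).
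\bibitem{LVP08} P. Lu, J. Vanasse, C. Piecuch, M. Karbach, and G. M\"uller, J. Phys. A \textbf{41}, 265003 (2008); arXiv:0710.1687.
\bibitem{LLMK11} D. Liu, P. Lu, G. M\"uller, and M. Karbach, Phys. Rev. E \textbf{84}, 021136 (2011); arXiv:1104.0693.
\bibitem{LLMK12} P. Lu, D. Liu, G. M\"uller, and M. Karbach, Condens. Matter Phys. \textbf{15}, 13001 (2012); arXiv:1108.2990.
\bibitem{LVMK12} D. Liu, J. Vanasse, G. M\"uller, and M. Karbach, Phys. Rev. E \textbf{85}, 011144 (2012); arXiv:1112.3011.
\bibitem{SRA15} G. P. Sharma \emph{et al.}, \emph{Coil-helix transition of polypeptide at water-lipid interface}, arXiv:1405.2886.
\bibitem{MOG20} A. C. Meyer \emph{et al.}, \emph{Molecular chains under tension: Thermal and mechanical activation of statistically interacting extension and contraction particles}, arXiv:1910.09627.
\bibitem{DR69} J. F. Dillon and D. P. Roselle, SIAM J. Appl. Math. \textbf{17}, 1086 (1969).
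\bibitem{MY60} R. McNaughton and H. Yamada, IRE Trans. Electron. Comput. \textbf{EC-9}, 39 (1960).
\bibitem{Meye89} C. D. Meyer, SIAM Rev. \textbf{31}, 240 (1989).
\bibitem{Schn76} C. P. Schnorr, Theor. Comput. Sci. \textbf{2}, 305 (1976).
\bibitem{JS82} M. Jerrum and M. Snir, J. ACM \textbf{29}, 874 (1982).
\bibitem{Jukn15} S. Jukna, Theory Comput. Syst. \textbf{57}, 160 (2015); arXiv:1406.3065.
\bibitem{Whit55} P. Whittle, J. R. Stat. Soc. B \textbf{17}, 235 (1955).
\end{thebibliography}
\end{document}
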